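\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\converges}{\mathord{\downarrow}}
\newcommand{\diverges}{\mathord{\uparrow}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\COH}{\mathsf{COH}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Tred}{\leq_{\mathrm{T}}}

\begin{document}

\title[Hyperimmunity and $\Delta^0_2$ solutions]{A short construction of
$\Delta^0_2$ solutions to $\mathsf{SRT}^2_2$ that preserve a hyperimmunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

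\begin{abstract}
Cholak, Dzhafarov, Hirschfeldt, and Patey proved that, given a $\Delta^0_2$ set
$A$ and a $\Delta^0_2$ hyperimmune function $g$, one of $A$ and $\overline{A}$
has an infinite $\Delta^0_2$ subset relative to which $g$ is still hyperimmune.
We give a short proof from first principles. It consists of a compactness
argument and a construction that pushes and pops a stack, and it uses no basis
theorem, Scott set, or approximation to $\emptyset''$. The proof applies to all
sets $A$ and all hyperimmune $g$, and produces a subset computable in
$A \oplus g \oplus \emptyset'$.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the logical strength of Ramsey's theorem for pairs
has come from constructing homogeneous sets of low computational power. The
stable case, $\SRT^2_2$, has a special place in this work. For computable
colorings it amounts to finding an infinite subset of a $\Delta^0_2$ set or of
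its complement \cite[Lemma 3.5]{CJS}, so it is a question about the pigeonhole
principle. Hirschfeldt~\cite{Hirschfeldt} surveys the area, and
Soare~\cite{Soare} covers the computability theory we use.

A $\Delta^0_2$ subset of this kind always exists, and one can ask how weak it can
be made. Downey, Hirschfeldt, Lempp, and Solomon~\cite{DHLS} showed that it
cannot always be low. Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp, and
Slaman~\cite[Theorem 4.5]{HJKLS} showed that it can be chosen not to compute a
given noncomputable $\Delta^0_2$ set. A stronger demand is that it preserve a
hyperimmunity.

\begin{definition}
A function $g : \omega \to \omega$ is \emph{$H$-hyperimmune} if each total
$H$-computable function $f$ satisfies $f(n) < g(n)$ for some $n$. It is
\emph{hyperimmune} if it is $\emptyset$-hyperimmune.
\end{definition}

Patey~\cite[Theorem 28]{Patey} proved that the pigeonhole principle can preserve
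any one hyperimmunity, if no bound is placed on the complexity of the subset.
(See Monin and Patey~\cite{MP} for another proof.) In their study of the
$\SRT^2_2$ vs.\ $\COH$ problem, Cholak, Dzhafarov, Hirschfeldt, and Patey
obtained the following effective version.

\begin{theorem}[{\cite[Theorem 4.6]{CDHP}}]\label{T:CDHP}
If $A$ is a $\Delta^0_2$ set and $g$ is a $\Delta^0_2$ hyperimmune function,
then one of $A$ and $\overline{A}$ has an infinite $\Delta^0_2$ subset $H$ for
which $g$ is $H$-hyperimmune.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. Section~\ref{S:proof}
contains the proof, in a form that does not need $A$ or $g$ to be $\Delta^0_2$.
There we also deduce the cone avoidance results stated as Theorems 4.1 and 4.2
in~\cite{CDHP}. Section~\ref{S:questions} records a by-product of the
construction and relates it to an older question.

\section{An asymmetric construction with a stack}\label{S:proof}

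The proof of Theorem~\ref{T:CDHP} in~\cite{CDHP} develops the asymmetric method
of~\cite{HJKLS}. It first establishes a low basis theorem that preserves
hyperimmunity, and uses it to obtain a Scott set from which reservoirs are drawn.
It then divides into two constructions. One builds a subset of $\overline{A}$ by
finite extensions. If that one is unavailable, then $\emptyset''$ can find, for
each infinite reservoir, a $\Sigma^0_1$ formula witnessing the failure. The other
construction approximates these witnesses, turns them into trees in the manner of
Seetapun~\cite{SS}, and builds a subset of $A$ by a priority argument with
movable markers. We replace all of this by two elementary lemmas and a single
construction, which together prove the following.

\begin{theorem}\label{T:main}
For every set $A$ and every hyperimmune function $g$, one of $A$ and
$\overline{A}$ has an infinite subset $H \Tred A \oplus g \oplus \emptyset'$ for
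which $g$ is $H$-hyperimmune.
\end{theorem}

\noindent Theorem~\ref{T:CDHP} is the case $A, g \Tred \emptyset'$.

Several ingredients of our proof come from earlier work. Splitting a reservoir
into two parts, one for each color, is the technique of Cholak, Jockusch, and
Slaman~\cite{CJS}; it was applied to cone avoidance by Dzhafarov and
Jockusch~\cite{DJ} and to hyperimmunity by Patey~\cite{Patey}. We keep a
$\Pi^0_1$ class of possible reservoirs instead of choosing one, as
Liu~\cite{Liu} does, and we shrink this class as in the forcing of Jockusch and
Soare~\cite{JS}. The unequal treatment of the two colors is from~\cite{HJKLS},
and popping the stack is a form of what~\cite{CDHP} calls reverting the
reservoir. The new point is to keep a separate attempt at a subset of
$\overline{A}$ at each height of the stack. A wrong guess then advances one of
these attempts, so no witnesses to their failure have to be found.

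Fix $A$ and $g$, and write $A_0 = \overline{A}$, $A_1 = A$, and
$B = A \oplus g \oplus \emptyset'$. For a finite oracle $D$, we write
$\Phi_e^D(n)\converges$ only if the computation halts without querying any number
that exceeds all elements of $D$.

\begin{definition}\label{D:settles}
Let $F, X \subseteq \omega$, with $F$ finite.
\begin{enumerate}
\item A set $D$ \emph{extends $F$ within $X$} if $F$ is an initial segment of
$D$ and $D \setminus F \subseteq X$.
\item The pair $(F,X)$ \emph{settles} $e$ if there is an $n$ such that either
\begin{enumerate}
\item[(i)] $\Phi_e^F(n)\converges < g(n)$, or
\item[(ii)] $\Phi_e^D(n)\diverges$ for every finite $D \neq F$ that extends $F$
within $X$.
\end{enumerate}
\end{enumerate}
\end{definition}

\noindent The pair $(F,\emptyset)$ settles every $e$ vacuously, so settling is
useful only when the reservoir $X$ is infinite.

\begin{lemma}\label{L:enough}
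Suppose that for each $e$ there is a pair $(F,X)$ settling $e$ such that $X$ is
infinite and $H$ extends $F$ within $X$. Then $H$ is infinite and $g$ is
$H$-hyperimmune.
\end{lemma}

\begin{proof}
Given $m$, let $\Phi_e$ scan its oracle in increasing order and halt upon finding
$m$ elements. For this $e$, clause (ii) is impossible when $X$ is infinite. So
(i) holds, and $|H| \geq |F| \geq m$. Thus $H$ is infinite.

Now consider any $e$. Under (i), we have $\Phi_e^H(n)\converges < g(n)$. Under
(ii), we have $\Phi_e^H(n)\diverges$, since otherwise $\Phi_e^D(n)\converges$
for all sufficiently long finite initial segments $D$ of $H$.
\end{proof}

We shall treat reservoirs as unknowns, to be given values only after the
construction is over. Fix a countably infinite supply of variables ranging over
subsets of $\omega$. A \emph{system} is a finite set of $\Pi^0_1$ formulas whose
free variables come from this supply and which have no set parameters. A
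\emph{realization} of a system is an assignment of sets to all the variables that
makes its formulas true, and a system is \emph{consistent} if it has a
realization. The realizations of a system form a $\Pi^0_1$ class in the compact
space $(2^\omega)^\omega$, uniformly in the system. Hence we have two standard
facts:
\begin{itemize}
\item the set of inconsistent systems is c.e., so $\emptyset'$ decides
consistency;
\item every increasing sequence of consistent systems has a common realization.
\end{itemize}

\begin{lemma}\label{L:split}
Let $\Gamma$ be a consistent system, and let $X, Y_0, Y_1$ be distinct variables
with $Y_0$ and $Y_1$ not occurring in $\Gamma$. Let $F_0,F_1$ be finite sets and
$e_0,e_1 \in \omega$. From these data, $B$ can uniformly compute finite sets
$D_0,D_1$ and a consistent system $\Delta \supseteq \Gamma$ such that, in every
realization of $\Delta$, we have $X = Y_0 \cup Y_1$ and, for both $i < 2$,
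\[
D_i \text{ extends } F_i \text{ within } X \cap A_i
\qquad\text{and}\qquad (D_i,Y_i) \text{ settles } e_i.
\]
\end{lemma}

\begin{proof}
For $n \in \omega$ and $b \in \omega \cup \{\infty\}$, let $\Gamma_{n,b}$ consist
of $\Gamma$, the formula $X = Y_0 \cup Y_1$, and, for each $i < 2$, the $\Pi^0_1$
formula
\[
\text{no finite } D \neq F_i \text{ extending } F_i \text{ within } Y_i
\text{ has } \Phi_{e_i}^D(n)\converges < b. \tag{$*_i$}
\]
Using $B$, search simultaneously for
\begin{enumerate}
\item an $n$ such that $\Gamma_{n,\infty}$ is consistent;
\item an $n$, an $i < 2$, and a finite $D$ extending $F_i$ within $A_i$, such
that $\Phi_{e_i}^D(n)\converges < g(n)$ and
$\Gamma \cup \{D \setminus F_i \subseteq X\}$ is consistent.
\end{enumerate}
If (1) is found, take $D_0 = F_0$, $D_1 = F_1$, and $\Delta = \Gamma_{n,\infty}$.
If (2) is found, take $D_i = D$, $D_{1-i} = F_{1-i}$, and
\[
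\Delta = \Gamma \cup
\{D \setminus F_i \subseteq X,\ Y_i = X,\ Y_{1-i} = \emptyset\}.
\]
Either choice is as required, so it remains to see that the search halts.

Suppose there is no $n$ as in (1). By compactness, for each $n$ there is a finite
$b$ such that $\Gamma_{n,b}$ is inconsistent. Since inconsistency is c.e., there
is a computable $h : \omega \to \omega$ with $\Gamma_{n,h(n)}$ inconsistent for
all $n$. As $g$ is hyperimmune, we can fix $n$ with $h(n) < g(n)$. Take any
realization of $\Gamma$, and reassign $Y_0 = X \cap A_0$ and $Y_1 = X \cap A_1$.
This assignment satisfies $\Gamma$ and $X = Y_0 \cup Y_1$, so it violates one of
the formulas $(*_i)$ of $\Gamma_{n,h(n)}$. The set $D$ witnessing the violation
is as in (2).
\end{proof}

After such a split, we have made progress on color $i$ provided that $Y_i$ is
infinite. We shall always guess that $Y_1$ is infinite and go on working inside
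it, while the subset of $A_0$ waits with its reservoir $Y_0$. If $Y_1$ runs out,
that subset resumes with one more index settled.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The construction is computable in $B$. It maintains a consistent system $\Gamma$,
a finite set $F \subseteq A_1$, and a finite stack of triples $(G,j,X)$. In each
triple, $G \subseteq A_0$ is finite, $j$ is the next index to be settled for $G$,
and $X$ is a variable, called the \emph{reservoir} of the triple. The bottom of
the stack has height $0$.

\bigskip
\noindent\textbf{Construction.} Start with $F = \emptyset$, a single triple
$(\emptyset,0,X)$, and $\Gamma = \{X = \omega\}$. At stage $s$, let $(G,j,X)$ be
the top triple and $k_s$ its height. Perform one of two actions.

\medskip
\noindent\emph{Pop.} If $\Gamma \cup \{X \subseteq [0,s]\}$ is consistent, make
it the new $\Gamma$ and remove the top triple.

\medskip
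\noindent\emph{Split.} Otherwise, apply Lemma~\ref{L:split} to $\Gamma$, $X$, and
two unused variables $Y_0,Y_1$, with
\[
(F_0,e_0) = (G,j) \qquad\text{and}\qquad (F_1,e_1) = (F,k_s).
\]
Replace $\Gamma$ by $\Delta$ and $F$ by $D_1$. Replace the top triple by
$(D_0,j+1,Y_0)$, and push $(\emptyset,0,Y_1)$ on top of it.

\bigskip
\noindent\textbf{Verification.} Both actions preserve the property that, in every
realization of $\Gamma$, the reservoirs on the stack have cofinite union. Hence
the bottom triple is never popped, and the construction runs forever, with
$k_0 = 0$ and $k_{s+1} = k_s \pm 1$.

Fix a common realization of all the systems in the construction, and regard each
reservoir from now on as the set assigned to it. By the rule for popping,
\[
\text{a reservoir that is split at stage $s$ has an element greater than $s$.}
\tag{$\dagger$}
\]

\medskip
\noindent\textbf{Case 1:} \emph{the sequence $k_0,k_1,\ldots$ takes some value
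infinitely often.} Let $k$ be the least such value, and let $t$ be least such
that $k_s \geq k$ for all $s \geq t$. Then $k_t = k$, and the top triple at stage
$t$ is either the initial one or has just been pushed. Let
$t = s_0 < s_1 < \cdots$ be the stages $s \geq t$ with $k_s = k$. Each of them is
a split, and the triple at height $k$ is unchanged at all other stages after $t$.
So the top triple at stage $s_j$ has the form $(G_j,j,X_j)$, where
\[
X_{j+1} \subseteq X_j, \quad
G_{j+1} \text{ extends } G_j \text{ within } X_j \cap A_0, \quad
(G_{j+1},X_{j+1}) \text{ settles } j.
\]
Since the $X_j$ are nested, $(\dagger)$ shows that all of them are infinite. The
set $H = \bigcup_j G_j \subseteq A_0$ extends $G_{j+1}$ within $X_{j+1}$ for each
$j$, so Lemma~\ref{L:enough} applies to $H$.

\medskip
\noindent\textbf{Case 2:} \emph{$\lim_s k_s = \infty$.} Let $H \subseteq A_1$ be
the union of the successive values of $F$. Given $e$, let $s$ be the last stage
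with $k_s = e$. Then $k_t > e$ for all $t > s$. In particular, stage $s$ is a
split, and it produces a pair $(D_1,Y_1)$ that settles $e$, where $D_1$ is the
new value of $F$ and $Y_1$ is the reservoir at height $e+1$. By induction on
$t > s$, every reservoir at a height greater than $e$ at stage $t$ is a subset of
$Y_1$. Hence every reservoir split after stage $s$ is a subset of $Y_1$. It
follows that $H$ extends $D_1$ within $Y_1$. As there are infinitely many splits,
it also follows from $(\dagger)$ that $Y_1$ is infinite. So Lemma~\ref{L:enough}
applies to $H$.

\medskip
In both cases, $H$ is infinite and $g$ is $H$-hyperimmune. Moreover, $H$ is the
union of a $B$-computable sequence of its finite initial segments (in Case 1, we
use the two numbers $k$ and $t$ as parameters). Therefore $H \Tred B$.
\end{proof}

Cone avoidance follows by the theorem of Miller and Martin~\cite{MM} that every
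noncomputable $\Delta^0_2$ set computes a hyperimmune function.

\begin{corollary}[{\cite[Theorem 4.5]{HJKLS}}, for a single cone]
If $A$ and $C$ are $\Delta^0_2$ and $C$ is noncomputable, then one of $A$ and
$\overline{A}$ has an infinite $\Delta^0_2$ subset that does not compute $C$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:main} to a hyperimmune $g \Tred C$. The resulting set $H$
cannot compute $g$, so it cannot compute $C$.
\end{proof}

\noindent This is Theorem 4.1 of~\cite{CDHP}. It contains Theorem 4.2 of that
paper, in which the subset is only required to be computable in the join of
$\emptyset'$ with a $2$-generic set.

\section{Questions and further directions}\label{S:questions}

The two cases of the verification differ in how much the oracle knows. In Case 1,
it can recognize the stage at which an index is settled for good, and this
controls the jump.

\begin{proposition}
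In Case 1 of the proof of Theorem~\ref{T:main}, we have $H' \Tred B$. In
particular, if $A$ and $g$ are $\Delta^0_2$, then $H$ is low in that case.
\end{proposition}

\begin{proof}
Given $x$, compute an index $j$ such that, with any oracle and on any input,
$\Phi_j$ simulates $\Phi_x$ on input $x$. Using $B$, run the construction to
stage $s_j$ and see how the search in Lemma~\ref{L:split} ends. It cannot end in
(2) with $i = 1$, because $X_{j+1} \neq \emptyset$. If it ends in (2) with
$i = 0$, then $\Phi_j^H(n)\converges$, so $x \in H'$. If it ends in (1), then
$\Phi_j^H(n)\diverges$, so $x \notin H'$.
\end{proof}

By~\cite{DHLS}, there is a $\Delta^0_2$ set $A$ for which $H$ cannot be low, so
Case 2 does occur. In that case $\emptyset''$ can find the last visit to each
height, but the construction makes no attempt to decide $\Pi^0_2$ facts about
$H$. Whether this can be done is the subject of the following question, which as
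far as we know is still open.

\begin{question}[{\cite[Section 1]{HJKLS}}]
Given a $\Delta^0_2$ set $A$, does one of $A$ and $\overline{A}$ always have an
infinite $\Delta^0_2$ subset of low$_2$ degree?
\end{question}

\end{document}
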